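\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Sens}{\mathrm{Sens}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\error}{\mathrm{error}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Buying priced information in installments}
\author{Claude}
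\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the task of evaluating a function $f:\zo^n\to\{\pm1\}$ on a random input whose bits must be bought at given prices. Blanc, Lange, and Tan showed that an efficient strategy achieves error $O(\eps)$ at expected cost $\opt\cdot\Inf(f)/\eps^2$. Here $\opt$ is the least expected cost at which error $\eps$ is possible, and $\Inf(f)$ is the total influence of $f$.

We give a short, self-contained proof of this theorem, with the better bound $\opt\cdot\Inf(f)/\eps$. Our strategy repeatedly guesses the missing bits and pays an installment toward every coordinate at which the guess is sensitive. The analysis consists of a hybrid argument and a count of installments.
\end{abstract}

\section{Introduction}

This paper concerns the {\sl priced query} model of Charikar et al.~\cite{CFGKRS00}, in the formulation of Blanc, Lange, and Tan~\cite{BLT21}. A function $f:\zo^n\to\{\pm1\}$ and prices $c\in\mathbb{N}^n$ are known, and an input $\bx\sim\zo^n$ is uniformly random and hidden. A {\sl strategy} $\cS$ adaptively queries bits of $\bx$, paying $c_i$ for the $i$-th, and then announces a guess $\cS(\bx)$ for $f(\bx)$. It is judged in three ways:
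\begin{itemize}
\item[$\circ$] {\sl Error.} This is $\error_f(\cS):=\Pr[\cS(\bx)\ne f(\bx)]$.
\item[$\circ$] {\sl Cost.} Its expected payment $\Delta_c(\cS):=\E[\cost_c(\cS,\bx)]$ is compared with $\opt$, the least expected payment of any strategy, efficient or not, whose error is at most $\eps$.
\item[$\circ$] {\sl Running time.} It is {\sl efficient} if, given a black box for $f$, it runs in time polynomial in $n$, $1/\eps$, and the bit length of $c$. (The sampling steps of~\cite{BLT21} also take time polynomial in $1/\eps$.)
\end{itemize}
Strategies may be randomized, in which case error and cost are also averaged over their coins.

\paragraph{This work: A proof by counting.} The main theorem of~\cite{BLT21} gives, for every $f$, an efficient strategy with error $O(\eps)$ and expected cost at most $\opt\cdot\Inf(f)/\eps^2$. We prove it by a simpler argument that also saves a factor of $1/\eps$.

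\begin{theorem}[Main result]\label{thm:main}
For all $f:\zo^n\to\{\pm1\}$, $c\in\mathbb{N}^n$, and $\eps\in(0,\frac12)$, some efficient randomized strategy $\cP$ satisfies
\[ \error_f(\cP)\le 7\eps \qquad\text{and}\qquad \Delta_c(\cP)\le \opt\cdot\Inf(f)/\eps. \]
\end{theorem}

As in~\cite{BLT21}, the strategy has one numerical parameter, which is found with high probability by a search that makes no queries to $\bx$ and knows neither $\opt$ nor $\Inf(f)$.

\subsection{Background and motivation}

We view total influence as the expected size of a set that is easy to sample.

\begin{definition}[Sensitive coordinates and influence]
Let $\Sens(y)$ be the set of $i\in[n]$ such that flipping $y_i$ changes $f(y)$. For uniform $\by\sim\zo^n$, let $\Inf_i(f):=\Pr[i\in\Sens(\by)]$ and $\Inf(f):=\sum_i\Inf_i(f)=\E|\Sens(\by)|$.
\end{definition}

Suppose first that every price is $1$. Fill in the unknown bits of $\bx$ at random to get a guess $\by$, query the unknown bits in $\Sens(\by)$, and repeat. The guess is uniformly distributed, so a round costs at most $\Inf(f)$ on average. A hybrid argument shows that if $\Pr[f(\by)\ne f(\bx)]\ge3\eps$, then the round buys, on average, at least $\eps$ of the bits that the optimal strategy reads on $\bx$. On average there are only $\opt$ such bits, so there are at most $\opt/\eps$ such rounds.

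\subsection{Our results}

\paragraph{The strategy.} With general prices, a sensitive coordinate receives a fixed installment, and it is queried once it has been paid for. Figure~\ref{fig:strategy} gives the full description. The strategy evaluates $f$ at $O(n^2/\eps)$ points, whatever the prices are.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\linewidth}
\smallskip
Strategy $\cP_B$, for a budget parameter $B>0$:

\medskip
Let $N:=\lceil n/\eps\rceil$, and give each coordinate an empty account. For $t=1,\dots,N$:
\begin{enumerate}
\item Draw $\by^t$ uniformly from the strings that agree with the bits of $\bx$ queried so far.
\item Let $\bS_t$ be the set of unqueried coordinates in $\Sens(\by^t)$.
\item For each $i\in\bS_t$, deposit $B/N$ in account $i$, and query $\bx_i$ if the account now holds at least $c_i$.
\end{enumerate}
Output $f(\by^t)$ for a uniformly random $t\in[N]$.
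\smallskip
\end{minipage}}
\caption{The installment strategy.}
\label{fig:strategy}
\end{figure}

\paragraph{The greedy strategy.} Blanc, Lange, and Tan use a different strategy $\cS^\star_B$, defined for positive prices. It always picks the unqueried coordinate whose influence on the restricted function is largest relative to its price. It buys that coordinate and continues, unless the unspent part $r$ of its budget $B$ is at most the price $c_i$. In that case it buys with probability $r/c_i$ and stops. Its output is the majority value of the restricted function.

Theorem~\ref{thm:main} does not rely on $\cS^\star_B$, but the same hybrid argument quickly recovers its guarantee too.

\begin{theorem}[The greedy strategy]\label{thm:greedy}
For every $B>0$, the strategy $\cS^\star_B$ has expected cost at most $B$ and error at most $\eps+2\sqrt{\opt\cdot\Inf(f)/B}$.
\end{theorem}

At the budget $\opt\cdot\Inf(f)/\eps^2$ chosen in~\cite{BLT21}, this error bound is $3\eps$.

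\subsection{Comparison with prior work}

The study of expected cost for particular classes of functions has a long history; see Deshpande, Hellerstein, and Kletenik~\cite{DHK14} and the overview in~\cite{BLT21}. The influence-based approach of~\cite{BLT21} grew out of work on learning decision trees~\cite{BLT20}.

The closest strategy to ours is due to Nadimpalli, Qiao, and Rubinfeld~\cite{NQR25}, who consider the harder problem in which prices are unknown. They keep the cumulative investment in each coordinate roughly proportional to its current influence, analyze this with martingales, and obtain a ratio of $\Inf(f)/\eps^3$ up to logarithmic factors. The idea of investing gradually according to influence thus appears in their work. In $\cP_B$ it is the expected {\sl increment} that is proportional to influence, and one sample per round achieves this. Our search for $B$ uses the prices, so we do not recover their result.

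Several other ingredients are borrowed. Lemma~\ref{lem:hybrid} is the inequality of O'Donnell, Saks, Schramm, and Servedio~\cite{OSSS05} in a form that allows errors (see also~\cite{JZ11}), and the proof we include is their hybrid argument. Paying toward several items until one is paid off is familiar from primal--dual algorithms~\cite{BE81,DHK14} and from~\cite{CFGKRS00}. Charging progress to a set of coordinates determined by the true input is the idea behind the classical bound on query complexity by certificate complexity~\cite{BI87,HH87,Tar89} and its randomized analogue~\cite{GJK17}. Finally, the influence threshold in the proof of Theorem~\ref{thm:greedy} parallels the pruning lemma of Blanc, Lange, Qiao, and Tan~\cite{BLQT21}.

\subsection{Relation to~\cite{BLT21}}

The proof in~\cite{BLT21} is the only earlier proof of their theorem that we know. We share with it the OSSS inequality, which it cites and we prove, and a doubling search for the budget. Three of its components disappear:
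\begin{enumerate}
\item {\sl The potential function.} They track the average influence of the restricted function and bound its derivative with respect to the budget. We count how many installments a coordinate can receive.
\item {\sl The worst-case benchmark.} They first truncate the optimal strategy so that its cost is bounded on every input, which loses a factor of $1/\eps$. Our count is linear in the cost of the optimal strategy, so we can simply take its expectation.
\item {\sl Estimating influences.} They analyze exact influences and then appeal to sampling. The strategy $\cP_B$ estimates nothing, and it is analyzed exactly as it is run.
\end{enumerate}

\section{Preliminaries}

Random variables are set in boldface. A {\sl subcube} $C\subseteq\zo^n$ is obtained by fixing some coordinates, and the other coordinates are {\sl free}. For $y\in C$, let $\Sens_C(y)$ be the set of free coordinates in $\Sens(y)$. We may assume that no strategy queries a coordinate twice.

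\subsection{Properties of strategies}

Once the coins of a strategy are fixed, the inputs that produce a given sequence of answers form a subcube. This gives the following fact.

\begin{fact}\label{fact:uniform}
Conditioned on the coins used and the answers received so far by a strategy, $\bx$ is uniform on the subcube consistent with those answers.
\end{fact}

\begin{lemma}[The OSSS hybrid argument]\label{lem:hybrid}
Let $\bx,\by$ be independent and uniform on a subcube $C$. Let $\cT$ be a strategy with its own independent coins, and let $\bQ$ be the set of coordinates it queries on $\bx$. Then
\[ \Pr[f(\by)\ne\cT(\bx)]\le\Pr[f(\bx)\ne\cT(\bx)]+\E|\bQ\cap\Sens_C(\by)|. \]
\end{lemma}

\begin{proof}
By averaging, we may fix the coins of $\cT$. Let $\bi_1,\bi_2,\dots$ be the free coordinates that $\cT$ queries on $\bx$, in order. For $0\le k\le n$, let $\bA_k$ list the answers to the first $k$ of these queries (to all of them, if there are fewer). Let $\bz^k$ be $\bx$ with those coordinates overwritten by the bits of $\by$. Given $\bA_k$, the remaining free bits of $\bx$ and all free bits of $\by$ are independent and uniform. Hence
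\begin{equation}\label{eq:same}
(\bA_k,\bz^k)\ \text{has the same distribution as}\ (\bA_k,\by).
\end{equation}
If $f(\bz^k)\ne f(\bz^{k+1})$, then $\bi_{k+1}$ exists and lies in $\Sens(\bz^k)$. Since $\bA_k$ determines whether $\bi_{k+1}$ exists and what it is, and $\bz^0=\bx$, a union bound and~\eqref{eq:same} give
\[ \Pr[f(\bx)\ne f(\bz^n)]\le\sum_{k=0}^{n-1}\Pr[\bi_{k+1}\text{ exists and lies in }\Sens(\by)]=\E|\bQ\cap\Sens_C(\by)|. \]
Since $\bA_n$ determines $\cT(\bx)$, \eqref{eq:same} also gives $\Pr[f(\by)\ne\cT(\bx)]=\Pr[f(\bz^n)\ne\cT(\bx)]$. This is at most $\Pr[f(\bx)\ne\cT(\bx)]+\Pr[f(\bx)\ne f(\bz^n)]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

By Fact~\ref{fact:uniform}, conditioned on the first $t-1$ rounds of $\cP_B$, the strings $\bx$ and $\by^t$ are independent and uniform on the same subcube $C$. Moreover, $\bS_t=\Sens_C(\by^t)$.

\begin{lemma}[Expected cost of $\cP_B$]\label{lem:cost}
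$\Delta_c(\cP_B)\le B\cdot\Inf(f)$.
\end{lemma}

\begin{proof}
The cost is at most the sum of all deposits, which is $\frac BN\sum_{t}|\bS_t|$. Each $\by^t$ has the same distribution as $\bx$, so it is uniform on $\zo^n$. Therefore $\E|\bS_t|\le\E|\Sens(\by^t)|=\Inf(f)$.
\end{proof}

\begin{lemma}[Accuracy of $\cP_B$]\label{lem:error}
$\error_f(\cP_B)\le3\eps+\opt/B$.
\end{lemma}

\begin{proof}
Let $\cT$ have error at most $\eps$ and expected cost $\opt$, and let $\bQ$ be the set it queries on $\bx$. Apply Lemma~\ref{lem:hybrid} conditioned on the first $t-1$ rounds, and then average over those rounds. This gives $\Pr[f(\by^t)\ne\cT(\bx)]\le\eps+\E|\bQ\cap\bS_t|$, and so
\begin{equation}\label{eq:round}
\Pr[f(\by^t)\ne f(\bx)]\le2\eps+\E|\bQ\cap\bS_t|.
\end{equation}
A coordinate $i$ receives no deposits after it is queried, so it lies in at most $1+Nc_i/B$ of the sets $\bS_t$. Thus, in every execution,
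\[ \frac1N\sum_{t=1}^N|\bQ\cap\bS_t|\le\sum_{i\in\bQ}\Big(\frac1N+\frac{c_i}B\Big)\le\eps+\frac{\cost_c(\cT,\bx)}B. \]
The right side has expectation $\eps+\opt/B$. Averaging~\eqref{eq:round} over $t$ proves the lemma.
\end{proof}

When $\opt>0$, the choice $B=\opt/\eps$ already gives error $4\eps$ and expected cost at most $\opt\cdot\Inf(f)/\eps$. It remains to choose $B$ without knowing $\opt$, and this will also cover the case $\opt=0$.

\subsection{Finding the budget}\label{sec:budget}

Try $B=\frac12,1,2,4,\dots$ in turn. For each value, estimate $\error_f(\cP_B)$ by simulating $\cP_B$ on random inputs that we generate ourselves, at no cost. Accept $B$ if the estimate is at most $6\eps$, or if $B\ge\sum_ic_i/\eps$. There are $L=O(\log(2+\sum_ic_i/\eps))$ candidates. By Hoeffding's inequality, $O(\log(2L/\delta)/\eps^2)$ simulations per candidate make all the estimates accurate to within $\eps$, except with any desired probability $\delta$.

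Suppose that they are accurate, and let $B$ be the accepted value. Then $\error_f(\cP_B)\le7\eps$, either by the estimate or by Lemma~\ref{lem:error} and $\opt\le\sum_ic_i$. For the cost there are two cases.
\begin{itemize}
\item[$\circ$] If $B=\frac12$, then no account ever reaches $1$. Prices are integers, so $\cP_B$ has cost $0$.
\item[$\circ$] Otherwise $B/2$ was rejected, so $5\eps<\error_f(\cP_{B/2})\le3\eps+2\,\opt/B$. Hence $B<\opt/\eps$, and Lemma~\ref{lem:cost} gives $\Delta_c(\cP_B)\le\opt\cdot\Inf(f)/\eps$.
\end{itemize}
Taking $\cP=\cP_B$ proves Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:greedy}}

For a coordinate $i$ that is free in $C$, write $\Inf_i(f_C):=\Pr_{\by\sim C}[i\in\Sens(\by)]$.

\begin{proof}
The cost bound is immediate from the definition of $\cS^\star_B$. For $\tau>0$, let $\cG_\tau$ query in the same greedy order with no budget. It halts as soon as $\Inf_i(f_C)\le\tau c_i$ for every free coordinate $i$ of its current subcube $C$, and outputs the majority value of $f$ on $C$.

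{\sl Cost of $\cG_\tau$.} Given that $\cG_\tau$ reaches $C$ and queries $i$ there, we have $i\in\Sens(\bx)$ with probability $\Inf_i(f_C)>\tau c_i$. Summing over its queries gives $\tau\cdot\Delta_c(\cG_\tau)\le\E|\Sens(\bx)|=\Inf(f)$.

{\sl Error of $\cG_\tau$.} Apply Lemma~\ref{lem:hybrid} to the optimal strategy $\cT$ on a subcube $C$ where $\cG_\tau$ halts. The string $\by$ is independent of $\cT(\bx)$ and $\bQ$. So the left side is at least the error of the majority value on $C$, and the last term equals $\E\sum_{\text{free }i\in\bQ}\Inf_i(f_C)\le\tau\,\E_{\bx\sim C}[\cost_c(\cT,\bx)]$. Averaging over $C$ gives $\error_f(\cG_\tau)\le\eps+\tau\cdot\opt$.

By Markov's inequality, $\cS^\star_B$ makes all the queries of $\cG_\tau$ except with probability at most $\Inf(f)/(\tau B)$. Whenever it does, it could copy the output of $\cG_\tau$. By Fact~\ref{fact:uniform}, its majority rule is at least as accurate as any other output rule. Therefore
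\[ \error_f(\cS^\star_B)\le\eps+\tau\cdot\opt+\frac{\Inf(f)}{\tau B}, \]
and the theorem follows by taking the infimum over $\tau>0$.
\end{proof}

\subsection{Implementing the greedy strategy}

Unlike $\cP_B$, the greedy strategy needs estimates in order to be efficient. In both $\cS^\star_B$ and $\cG_\tau$, replace each influence by an overestimate with additive error at most $\eps/n$ (a shifted empirical mean). Let $\cS^\star_B$ choose its output by estimating the mean of $f$ on its final subcube to within $\eps$. For the analysis, regard the samples for all $3^n$ subcubes as drawn in advance. With $\mathrm{poly}(n/\eps)$ samples per estimate, all estimates are valid except with probability $\eps$.

For valid estimates the proof above applies with two changes: the cost bound for $\cG_\tau$ has $\Inf(f)+\eps$ in place of $\Inf(f)$, and the estimated output adds at most $\eps$ to the error. Put $B^\star:=\opt\cdot\Inf(f)/\eps^2$. If $\Inf(f)\ge\eps$, every positive $B\ge B^\star/2$ therefore gives error at most $7\eps$. The same holds if $\Inf(f)<\eps$: Lemma~\ref{lem:hybrid}, applied on the whole cube to a zero-error $\cT$, then shows that even a constant output has error at most $\eps$. The expected cost is at most $B$ regardless of the estimates.

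Finally, search as in Section~\ref{sec:budget} over $B=0,\eps,2\eps,4\eps,\dots$, up to the bound $n\sum_ic_i/\eps^2$ on $B^\star$, and accept the first estimate that is at most $9\eps$. Budget $\eps$ leads to a query with probability at most $\eps$, so if $B^\star\le\eps$ then budget $0$ has error at most $8\eps$. If $B^\star>\eps$, some candidate lies in $[B^\star/2,B^\star]$. In either case, with high probability the accepted budget is at most $B^\star$ and has error at most $10\eps$.

\end{document}
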